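\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\Roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zdz}{\mathbb{Z}^d_{\neq 0}}
\newcommand{\one}{\circledast}
\newcommand{\two}{\odot}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
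\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title{Separating notions of multiplicative largeness in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Glasscock proved that two multiplications on $\Z^d$ without zero divisors have the same PS$^*$ (thickly syndetic) sets exactly when they are aligned. They asked whether such multiplications can be separated in a much stronger sense, by a set of full density for one and zero density for the other. We show that some set is PS$^*$ for one multiplication and not piecewise syndetic for another if and only if their norm forms are not proportional. The set is explicit, and in the commutative case its two densities are $1$ and $0$. We then separate arbitrary families of multiplications with a common identity element, which include those of all the rings $\Z[\sqrt c]$. Finally, we characterize the families that can be separated from all remaining multiplications; no finite non-empty family is among them. This answers the density questions of Bergelson and Glasscock.
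\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Fix $d\geq 2$ and put $\Zdz=\Z^d\setminus\{0\}$. A \emph{proper multiplication}, or simply a \emph{multiplication}, is an associative, bi-additive operation $\one$ on $\Z^d$ with no zero divisors. It need not be commutative or have an identity. Its \emph{opposite} is $x\one_\op y=y\one x$.

A set $A\subseteq\Zdz$ is \emph{thick} for $\one$ if every finite $F\subseteq\Zdz$ has a translate $F\one x$, $x\in\Zdz$, inside $A$. It is \emph{piecewise syndetic} if $\{x\in\Zdz \mid (F\one x)\cap A\neq\emptyset\}$ is thick for some finite $F\subseteq \Zdz$, and it is \emph{PS$^*$} if its complement is not piecewise syndetic. When $\one$ is commutative, the \emph{(upper Banach) density} of $A$ is
\[d^*_\one(A)=\inf_F\ \max_{x\in\Zdz}\frac{|(F\one x)\cap A|}{|F|},\]
the infimum being over finite, non-empty $F\subseteq\Zdz$. For non-commutative $\one$ the semigroup $(\Zdz,\one)$ is not amenable \cite[Lemma 3.7]{BG}, and we do not use density.

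The return-time sets in the IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK} are additively IP$_r^*$, and Bergelson and Glasscock \cite{BG2} showed that such sets are PS$^*$ for all multiplications at once. In \cite{BG} they examined how this notion depends on the multiplication. Call $\one$ and $\two$ \emph{aligned} if, for some $v,w\in\Zdz$, the identity $x\one v\one y=x\two w\two y$ holds for all $x,y$. For a family $\sA$ of multiplications, let $\sA'$ consist of the multiplications aligned with no member of $\sA$.

\begin{theorem}[{\cite[Theorems A and 5.9]{BG}}]\label{thm:BG}
Two multiplications have the same PS$^*$ sets if and only if they are aligned. Moreover, for every family $\sA$, some set is thick for each member of $\sA$ while, for each member of $\sA'$, it is not piecewise syndetic and (in the commutative case) has zero density.
\end{theorem}

The two halves of the last conclusion are of unequal strength. A set and its complement can both be thick, whereas the PS$^*$ sets form a filter. The symmetric statement involves the following notions.

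\begin{definition}\label{def:large}
A set $A\subseteq\Zdz$ is \emph{small} for $\one$ if it is not piecewise syndetic and, in case $\one$ is commutative, $d^*_\one(A)=0$. It is \emph{large} for $\one$ if $\Zdz\setminus A$ is small.
\end{definition}

For commutative $\one$, the large sets form the class $\mathcal D^*(\one)$ of \cite{BG}. It is stated in \cite[Theorem 5.11]{BG} that any subfamily of the real quadratic rings $\Z[\sqrt c]$, $c>0$, is separated from the other such rings by a set which is large for the former and small for the latter. The discussion following that theorem leaves three questions open.
\begin{enumerate}[label=(Q\arabic*)]
\item Is some set large for $\Z[i]$ and small for $\Z[\sqrt{-2}]$?
\item Does the theorem on the rings $\Z[\sqrt c]$ survive when $c$ may be negative?
\item Can ``thick'' always be replaced by ``large'' in Theorem \ref{thm:BG}?
\end{enumerate}
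We know of no later progress on them. We show that the answers are yes, yes and no, and we determine when the replacement in (Q3) is possible.

\subsection{Statement of results}

The \emph{norm form} $N_\one(x)$ is the determinant of the linear map $y\mapsto x\one y$. It is an integral form of degree $d$ with no non-trivial rational zero. Write $|\cdot|_p$ for the $p$-adic absolute value.

\begin{thmA}
For multiplications $\one$ and $\two$ on $\Z^d$, the following are equivalent:
\begin{enumerate}
\item some set is PS$^*$ for $\one$ and not piecewise syndetic for $\two$;
\item some set is large for $\one$ and small for $\two$;
\item $N_\one$ and $N_\two$ are not proportional;
\item $\two$ is aligned with neither $\one$ nor $\one_\op$.
\end{enumerate}
When they hold, there are infinitely many primes $p$ for which the set in \textup{(II)} can be taken to be
\begin{equation}\label{eq:explicit}
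\big\{x\in\Zdz \ \big|\ |N_\one(x)|_p<|N_\two(x)|_p\big\}.
\end{equation}
\end{thmA}

Thus the PS$^*$ filters of non-aligned multiplications, which are distinct by Theorem \ref{thm:BG}, in fact contain disjoint sets, except when one multiplication is aligned with the opposite of the other. For (Q1), the set
\begin{equation}\label{eq:17}
\big\{(a,b)\in\Z^2_{\neq0}\ \big|\ 17 \text{ divides } (a^2+b^2)/\gcd(a,b)^2\big\}
\end{equation}
is large for $\Z[i]$ and small for $\Z[\sqrt{-2}]$.

A countable intersection of large sets need not be large, so infinite families require another argument. For $e\in\Zdz$, let $\sU_e$ be the family of multiplications with identity element $e$.

\begin{thmB}
For every $\sA\subseteq\sU_e$, there is a set which is large for each $\one\in\sA$ and small for each $\two\in\sU_e$ such that $\two\notin\sA$ and $\two_\op\notin\sA$.
\end{thmB}

This settles (Q2). It applies more generally to all the rings $\Z[x]/(f)$ with $f$ monic and irreducible of degree $d$. The hypothesis of a common identity cannot be weakened to the existence of an identity; see Section \ref{sec:examples}.

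For (Q3), let $\sN$ be the set of norm forms modulo non-zero scalars, and put $[\sA]=\{[N_\one]\mid \one\in\sA\}\subseteq\sN$. Each multiplication $\one$ acts on $\sN$, through linear substitution by the maps $y\mapsto x\one y$. So it makes sense to call a subset of $\sN$ large or small for $\one$ (Definition \ref{def:action}). A separating set exists precisely when the family separates itself.

\begin{thmC}
For a family $\sA$ of multiplications on $\Z^d$, the following are equivalent:
\begin{enumerate}
\item some $A\subseteq\Zdz$ is large for each member of $\sA$ and small for each member of $\sA'$;
\item the set $[\sA]\subseteq\sN$ is large for each member of $\sA$ and small for each member of $\sA'$.
\end{enumerate}
The equivalence also holds with ``large'' and ``small'' replaced by ``PS$^*$'' and ``not piecewise syndetic.''
\end{thmC}

Call $\sA$ \emph{separable} if (I) holds, and call two multiplications \emph{isomorphic} if the $\Q$-algebras they define on $\Q^d$ are isomorphic.

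\begin{corD}
\leavevmode
\begin{enumerate}
\item A non-empty separable family meets every isomorphism class of multiplications. In particular, it is infinite.
\item If $d$ is squarefree and $\mathscr F_0,\mathscr F_1$ are finite families with $\mathscr F_0\subseteq\mathscr F_1'$, then there is a separable family $\sA$ with $\mathscr F_1\subseteq\sA$ and $\mathscr F_0\subseteq\sA'$.
\end{enumerate}
\end{corD}

Section \ref{sec:classes} treats largeness for group actions, Section \ref{sec:algebra} contains the algebra, and Section \ref{sec:examples} gives examples. Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, and Corollary D in Section \ref{sec:D}.

\section{Classes of largeness in group actions}\label{sec:classes}

Let a countable group $G$ act on a set $Y$. For $F\subseteq G$ and $S\subseteq Y$, write $F^{-1}S=\bigcup_{f\in F}f^{-1}S$.

\begin{definition}\label{def:action}
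A set $S\subseteq Y$ is
\begin{enumerate}
\item \emph{thick} if for every finite $F\subseteq G$ there is $y\in Y$ with $Fy\subseteq S$;
\item \emph{syndetic} if $F^{-1}S=Y$ for some finite $F\subseteq G$, or equivalently if $Y\setminus S$ is not thick;
\item \emph{piecewise syndetic} if $F^{-1}S$ is thick for some finite $F\subseteq G$, and \emph{PS$^*$} if $Y\setminus S$ is not piecewise syndetic.
\end{enumerate}
If $G$ is abelian, put
\[d_G^*(S)=\inf_F\ \sup_{y\in Y}\frac{|\{f\in F\mid fy\in S\}|}{|F|},\]
with $F\subseteq G$ finite and non-empty. The set $S$ is \emph{small} for $G$ if it is not piecewise syndetic and, for abelian $G$, $d_G^*(S)=0$. It is \emph{large} for $G$ if $Y\setminus S$ is small.
\end{definition}

For abelian $G$, the number $d_G^*(S)$ is the maximum of $\mu(S)$ over the $G$-invariant means $\mu$ on $Y$. Indeed, averaging over $F$ gives $\mu(S)\leq d^*_G(S)$, and equality is attained by a limit of averages along translates of F\o lner sets. Hence $d_G^*$ is subadditive and $G$-invariant. Since thick sets have density $1$, a set is small for an abelian group as soon as its density is zero.

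\begin{lemma}\label{lem:ideal}
Let $T\subseteq Y$ be thick.
\begin{enumerate}
\item For finite $H\subseteq G$, the set $\{y\mid Hy\subseteq T\}$ is thick.
\item If $S$ is not piecewise syndetic, then $T\setminus S$ is thick.
\item The sets which are not piecewise syndetic are closed under subsets, translations by $G$ and finite unions. So are the small sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (I), apply thickness to the sets $HF$. For (II), let $F\subseteq G$ be finite. As $F^{-1}S$ is not thick, there is a finite $H\subseteq G$ such that each $y$ admits $h\in H$ with $Fhy\cap S=\emptyset$. Choosing $y$ with $FHy\subseteq T$ gives $Fhy\subseteq T\setminus S$.

In (III), subsets and translations are immediate, and $F^{-1}S$ is not piecewise syndetic if $S$ is not. If in addition $F^{-1}(S\cup S')$ is thick, then $F^{-1}S'$ is thick by (II). This handles unions.
\end{proof}

\section{$\Q$-algebras and norm forms}\label{sec:algebra}

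Put $X=\Q^d\setminus\{0\}$ and $\Gamma=\mathrm{GL}_d(\Q)$. Extend a multiplication $\one$ to $\Q^d$, and let $\psi(x)$ be the matrix of $y\mapsto x\one y$. We recall from \cite[Section 3]{BG} that $\psi$ is an isomorphism of $(\Q^d,+,\one)$ onto a division algebra $D_\one\subseteq M_d(\Q)$, and that $\one$ and $\two$ are aligned if and only if $D_\one=D_\two$. The group $G_\one=D_\one\setminus\{0\}$ contains the non-zero scalars, acts simply transitively on $X$, and commutes with $G_{\one_\op}$.

Let $\sG$ be the countable set of all the groups $G_\one$. It is closed under conjugation by $\Gamma$, because $\gamma G_\one\gamma^{-1}$ is the group of $(x,y)\mapsto m\gamma(\gamma^{-1}x\one\gamma^{-1}y)$, where $m\in\N$ clears denominators.

The form $N_\one=\det\psi$ satisfies
\begin{equation}\label{eq:semi}
N_\one(gx)=\det(g)N_\one(x)\qquad(g\in G_\one),
\end{equation}
and by transitivity this property determines it up to a scalar. So the class $\nu(G_\one)=[N_\one]\in\sN$ depends only on the group. We let $\Gamma$ act on $\sN$ by $\gamma[N]=[N\circ\gamma^{-1}]$. Then $\nu(\gamma G\gamma^{-1})=\gamma\nu(G)$, and $G$ fixes $\nu(G)$. A subset of $\sN$ is large (small, and so on) for $\one$ if it is so for $G_\one$.

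The next lemma is a case of the classical description of norm-preserving linear maps, which goes back to Frobenius; see \cite{Jac,Wat}. We include a proof, whose last step is due to Hua \cite{Hua}.

\begin{lemma}\label{lem:norm}
We have $N_\one=N_{\one_\op}$. Conversely, if $[N_\one]=[N_\two]$, then $\two$ is aligned with $\one$ or $\one_\op$. If moreover $\one$ and $\two$ have the same identity element, then $\two\in\{\one,\one_\op\}$.
\end{lemma}

\begin{proof}
The symmetric form $\beta(x,y)=\tr\psi(x)\psi(y)$ is non-degenerate, since $\beta(x,x^{-1})=d$. Left and right multiplication by $x$ are adjoint with respect to $\beta$, so they have the same determinant.

Suppose $[N_\one]=[N_\two]$, and let $e\in\Q^d$ be the identity of $\one$. Let $\varphi(x)$ be the element of $D_\two$ which sends $e$ to $x$, and write $xy=\varphi(x)y$. This makes $\Q^d$ a division algebra with identity $e$, and the product is $\two$ if $e$ is the identity of $\two$. It suffices to show that the product is $\one$ or $\one_\op$.

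By \eqref{eq:semi}, $\det\varphi$ is proportional to $N_\two$, hence to $\det\psi$. The two agree at $e$, so they are equal. Evaluating at $te-x$ shows that $\varphi(x)$ and $\psi(x)$ have the same characteristic polynomial. Polarizing $\tr\varphi(x)^k=\tr\psi(x)^k$ for $k=2$ gives $\tr\varphi(x)\varphi(y)=\beta(x,y)$. Doing so for $k=3$ then gives $\beta(x^2,y)=\beta(x\one x,y)$. Thus $x^2=x\one x$.

It follows that $x\circ y=xy+yx$ has the same value for the two products, and so does
\[2(xyz+zyx)=(x\circ y)\circ z+(z\circ y)\circ x-(x\circ z)\circ y.\]
With $u=x\one y$ we obtain $uyx+xyu=x\one y\one y\one x+u\one u=xy^2x+u^2$, that is, $(u-xy)(u-yx)=0$. So $\Q^{2d}$ is the union of the zero sets of the polynomial maps $x\one y-xy$ and $x\one y-yx$. One of these maps must vanish identically.
\end{proof}

We may pass freely between the semigroup $(\Zdz,\one)$ and the action of $G_\one$ on $X$.

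\begin{lemma}\label{lem:transfer}
A set $A\subseteq\Zdz$ is thick, piecewise syndetic or small for $\one$ if and only if it is so for $G=G_\one$ as a subset of $X$. In particular, if $S\subseteq X$ is large or small for $G$, then $S\cap\Zdz$ is large or small, respectively, for $\one$.
\end{lemma}

\begin{proof}
Put $\Sigma=\psi(\Zdz)$. Each finite $F\subseteq G$ has a multiple $mF\subseteq\Sigma$ with $m\in\N$, and $(mF)x=F(mx)$. Hence thickness for $\one$ implies thickness for $G$, and $d^*_\one\leq d^*_G$ in the commutative case. Conversely, if $(F\cup\{1\})x\subseteq A$, then $x\in\Zdz$. So the notions of thickness agree, and piecewise syndeticity for $\one$ implies it for $G$.

Now let $F\subseteq\Sigma$ be finite, and choose $k\in\N$ with $F^{-1}\Zdz\subseteq k^{-1}\Zdz$. If $T=F^{-1}A$ is thick for $G$, then so is $T\cap kT\subseteq \Zdz\cap F^{-1}A$. This gives the converse for piecewise syndeticity. Finally, let $G$ be abelian and $\mu$ an invariant mean. The function $x\mapsto|Fx\cap A|/|F|$ has mean $\mu(A)$ and vanishes off $k^{-1}\Zdz$. Since $\mu(k^{-1}\Zdz\setminus\Zdz)=0$ by invariance, $\mu(A)\leq\max_{x\in\Zdz}|Fx\cap A|/|F|$. Thus $d_G^*(A)\leq d_\one^*(A)$.
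\end{proof}

All of the negative results in this paper come from the following observation.

\begin{lemma}\label{lem:pattern}
Let $G\in\sG$ and let $H\subseteq\Gamma$ be finite. For each $h\in H$, let $A_h\subseteq\Zdz$ be such that $\Zdz\setminus A_h$ is not piecewise syndetic for $hGh^{-1}$. Then some $x\in X$ satisfies $hx\in A_h$ for all $h\in H$.
\end{lemma}

\begin{proof}
The set $\{x\mid Hx\subseteq\Zdz\}$ contains $m\Zdz$ for some $m\in\N$, so it is thick for $G$. None of the sets $h^{-1}(\Zdz\setminus A_h)$ is piecewise syndetic for $G$. By Lemma \ref{lem:ideal}, removing them leaves a non-empty set.
\end{proof}

\begin{corollary}\label{cor:op}
If $[N_\one]=[N_\two]$, then every set which is PS$^*$ for $\one$ is thick for $\two$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:norm}, $G_\two$ normalizes $G_\one$. Apply Lemma \ref{lem:pattern} with $G=G_\one$ and $H\subseteq G_\two$.
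\end{proof}

For $\two=\one_\op$, compare Anthony's work \cite{Ant} on the smallest ideals of the two natural products on the Stone--\v Cech compactification of a semigroup.

\section{Examples of norm forms and separating sets}\label{sec:examples}

The ring $\Z[\sqrt c]$, with $c$ not a square, gives a multiplication in $\sU_{(1,0)}$ with norm form $a^2-cb^2$. We will see that \eqref{eq:explicit} works for any prime $p$ which splits in both fields. For $\Z[i]$ and $\Z[\sqrt{-2}]$ we may take $p=17$, since $4^2\equiv-1$ and $7^2\equiv-2\pmod{17}$. For coprime $a$ and $b$, at most one of $a^2+b^2$ and $a^2+2b^2$ is divisible by $17$. So \eqref{eq:explicit} becomes \eqref{eq:17}.

The multiplication of the Lipschitz quaternions and its opposite are not aligned, but both have norm form $(x_1^2+\cdots+x_4^2)^2$. By Corollary \ref{cor:op}, ``thick'' cannot be replaced by ``PS$^*$'' in Theorem \ref{thm:BG} even for this single pair.

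Theorem B fails for the family of all multiplications having an identity. In fact, suppose $A\subseteq\Z^2_{\neq0}$ is PS$^*$ for all those unital multiplications that are isomorphic to the one of $\Z[\sqrt{-2}]$. We claim that $A$ is thick for $\Z[i]$.

Identify $\Z^2$ with $\Z[i]$, and let $F\subseteq\Q(i)^\times$ be finite. There are $M\in\N$ and Gaussian primes $\pi_1,\dots,\pi_r$, lying over distinct split rational primes, such that each $f^{-1}$ with $f\in F$ is a rational multiple of a unit times $(1+i)^{\eps}\prod_j\pi_j^{a_j}$, where $\eps\in\{0,1\}$ and $|a_j|\leq M$. Put $g=\prod_j\pi_j^{-M}$ and $e=(1+i)\prod_j\pi_j^{2M}$. The vector $e$ is primitive, so it is the identity of a multiplication $\two$ making $\Z^2$ a copy of $\Z[\sqrt{-2}]$. Each $fg$ has a rational multiple $h$ with $e\in h^{-1}\Z^2\subseteq\Z^2$. A finite-index subgroup of $\Z^2$ containing $e$ has the form $\Z e+n\Z^2$, so it is a unital subring for $\two$. Hence $fgG_\two(fg)^{-1}$ is the group of the unital multiplication $h(h^{-1}x\two h^{-1}y)$ on $\Z^2$. Lemma \ref{lem:pattern} gives $x$ with $Fgx\subseteq A$, as claimed.

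\section{Proof of Theorem A}\label{sec:A}

The real quadratic case in \cite{BG} relies on multiplications that expand one real direction and contract another. Such behavior is absent for $\Z[i]$ over the reals, but it is always present at suitable primes.

Fix $\one$, and write $D$, $G$, $N$ for $D_\one$, $G_\one$, $N_\one$. Use $\psi$ to identify $\Q^d$ with $D$ and $X$ with $G$, so that $N$ is multiplicative. A prime $p$ \emph{splits} $D$ if $D_p=D\otimes\Q_p$ is a product of matrix algebras over $\Q_p$. Any two of our algebras become products of matrix algebras over a common number field, and that field embeds in $\Q_p$ for infinitely many $p$. So infinitely many primes split both.

Let $\cO=D\cap M_d(\Z)$ and $\cO_p=\cO\otimes\Z_p$. For a form $Q$ of degree $d$ on $D_p$ and $x\in G$, put
\[\|Q\|=\sup_{g\in\cO_p}|Q(g)|_p,\qquad Q_x(g)=Q(gx)/N(x).\]
The first lemma is a concrete instance of the principle that rational vectors are semistable under anisotropic groups; cf.\ \cite{Kem}.

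\begin{lemma}\label{lem:mink}
If $Q$ is a non-zero form of degree $d$ with rational coefficients, then $\inf_{x\in G}\|Q_x\|>0$.
\end{lemma}

\begin{proof}
Use coordinates with respect to a basis of $\cO$. We may assume that $Q$ has integer coefficients and, since $Q_x$ is unchanged by scaling $x$, that $x\in\cO$. Let $|N(x)|_p=p^{-k}$. Right multiplication by $x$ has determinant $N(x)$ by Lemma \ref{lem:norm}, so $\cO\cap\cO_px$ has index at most $p^k$ in $\cO$. By the pigeonhole principle it contains some $y\neq0$ whose coordinates have absolute value at most $p^{k/d}$.

The form $a\mapsto Q(ay)$ is non-zero, so it does not vanish at some $a\in\cO$ with coordinates in $\{0,\dots,d\}$. Then $Q(ay)$ is a non-zero integer of absolute value at most $Kp^k$, with $K$ independent of $x$. Hence $|Q(ay)|_p\geq K^{-1}p^{-k}$. Writing $ay=gx$ with $g\in\cO_p$, we get $|Q_x(g)|_p\geq K^{-1}$.
\end{proof}

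\begin{lemma}\label{lem:bounded}
Suppose $p$ splits $D$. If $P$ is a form of degree $d$ on $D_p$ and $|P/N|_p$ is bounded on $G$, then $P\in\Q_pN$.
\end{lemma}

\begin{proof}
By density, $R=P/N$ is bounded on $D_p^\times$, a product of groups $\mathrm{GL}_n(\Q_p)$. For $a,y\in D_p^\times$ and diagonal $t$, the function $t\mapsto R(ata^{-1}y)$ is a bounded Laurent polynomial in the entries of $t$, hence constant. So $R$ is invariant under left multiplication by diagonalizable elements. These generate $D_p^\times$, and therefore $R$ is constant.
\end{proof}

\begin{theorem}\label{thm:ratio}
Suppose $p$ splits $D$, and let $P$ be a rational form of degree $d$ which is not a scalar multiple of $N$. For every $C>0$, the set
\[S=\big\{x\in X\ \big|\ |P(x)|_p\leq C|N(x)|_p\big\}\]
is small for $G$.
\end{theorem}

\begin{proof}
There is $h\in G$ for which the rational form $Q(y)=P(hy)-N(h)P(y)$ is non-zero, since otherwise $P=P(1)N$. We will apply Lemma \ref{lem:mink} to $Q$.

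\emph{Piecewise syndeticity.} Suppose $F^{-1}S$ is thick for a finite $F\subseteq G$. Call a sequence $(P_k)$ of forms of degree $d$ on $D_p$ \emph{admissible} if for every $g\in G$ and all sufficiently large $k$,
\begin{equation}\label{eq:adm}
\min_{f\in F}\big|P_k(fg)/N(fg)\big|_p\leq C.
\end{equation}
Every admissible sequence is bounded. Otherwise, along a subsequence, $\lambda_kP_k\to P'\neq0$ for some scalars $\lambda_k\to0$. Then \eqref{eq:adm} gives $\prod_{f\in F}P'(fg)=0$ for all $g\in G$. This is impossible, because $G$ is dense in $D_p$ and a product of non-zero polynomials is non-zero.

By thickness there are $x_k\in G$ such that each $g\in G$ satisfies $gx_k\in F^{-1}S$ for all large $k$. The sequence $(P_{x_k})$ is admissible, so after passing to a subsequence it converges to a form $P^\infty$. This form satisfies \eqref{eq:adm} for all $g\in G$, and hence so does $P^\infty_y$ for every $y\in G$. Every sequence of forms $P^\infty_y$ is thus admissible, so these forms are uniformly bounded. As $P^\infty_y(1)=P^\infty(y)/N(y)$, Lemma \ref{lem:bounded} gives $P^\infty\in\Q_pN$. But then
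\[Q_{x_k}(g)=P_{x_k}(hg)-N(h)P_{x_k}(g)\]
tends to the zero form, contrary to Lemma \ref{lem:mink}.

\emph{Density.} Suppose $D$ is commutative, so that $D_p=\Q_p^d$ and $N$ is the product of the coordinates. Write $P/N=\sum_{\chi\in E}c_\chi\chi$, where $E$ is a finite set of Laurent monomials and each $c_\chi\neq0$. Then
\[Q_x(g)=N(h)\sum_{\chi\in E\setminus\{1\}}c_\chi\big(\chi(h)-1\big)\,\chi(x)\,(N\chi)(g).\]
By Lemma \ref{lem:mink}, there is $\eta>0$ with $\max_{\chi\in E\setminus\{1\}}|\chi(x)|_p\geq\eta$ for all $x\in G$.

For $M>1/\eta$, let $S_M$ be the set of $x$ such that $M^{-1}\leq|\chi(x)/\chi'(x)|_p\leq M$ for some distinct $\chi,\chi'\in E\cup\{1\}$. Each map $x\mapsto\log|\chi(x)/\chi'(x)|_p$ is a homomorphism $G\to\mathbb R$, and it is non-trivial because $G$ is dense in $D_p^\times$. The preimage of a bounded set therefore has infinitely many disjoint translates, and so $d^*_G(S_M)=0$. For $x\notin S_M$, the largest of the numbers $|\chi(x)|_p$, $\chi\in E\setminus\{1\}$, exceeds $M$ and exceeds $M$ times each of the others. If $M$ is large enough, the ultrametric inequality gives $|P(x)/N(x)|_p=|c_\chi\chi(x)|_p>C$ for that $\chi$. Thus $S\subseteq S_M$.
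\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (II) implies (I). Corollary \ref{cor:op} shows that (I) implies (III), and (III) is equivalent to (IV) by Lemma \ref{lem:norm}. Assume (III), and let $p$ split $D_\one$ and $D_\two$. By Theorem \ref{thm:ratio}, the set $\{|N_\two|_p\leq|N_\one|_p\}$ is small for $G_\one$ and the set $\{|N_\one|_p\leq|N_\two|_p\}$ is small for $G_\two$. By Lemma \ref{lem:transfer}, the set \eqref{eq:explicit} satisfies (II).
\end{proof}

Call $S\subseteq X$ large (small) for $\nu\in\sN$ if it is so for each $G\in\sG$ with $\nu(G)=\nu$. Then $S$ is small for $\nu$ exactly when $\gamma S$ is small for $\gamma\nu$. For $B\subseteq\Gamma$, say that $W\subseteq X$ is \emph{$(B,\nu)$-rigid} if every $\gamma\in B$ with $W\cap\gamma W\neq\emptyset$ fixes $\nu$.

\begin{corollary}\label{cor:rigid}
Let $\nu\in\sN$, and let $\mathscr F\subseteq\sN\setminus\{\nu\}$, $B\subseteq\Gamma$ and $K\subseteq X$ be finite. There is a $(B,\nu)$-rigid set $W\subseteq X\setminus K$ which is large for $\nu$ and small for each member of $\mathscr F$.
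\end{corollary}

\begin{proof}
The separating subset of $X$ in the last proof depends only on the two norm forms and on $p$, and a prime which splits an algebra splits its opposite. So for distinct $\nu,\nu'\in\sN$ some set is large for $\nu$ and small for $\nu'$. A finite intersection $W_0$ of such sets is large for $\nu$, small for each member of $\mathscr F$, and small for $\gamma^{-1}\nu$ whenever $\gamma\in B$ does not fix $\nu$. For these $\gamma$ the set $\gamma W_0$ is small for $\nu$, as is the finite set $K$. Remove them all from $W_0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Let $\sM=[\sU_e]$. Each class in $\sM$ contains an integral form with value $1$ at $e$. We first deduce that $\sM$ is sparse along almost all orbits.

\begin{lemma}\label{lem:sparse}
Let $G\in\sG$, let $F\subseteq G$ be finite, and let $\eps>0$. There is a finite, non-empty $H\subseteq G$ such that, for all but finitely many $\nu\in\sN$,
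\begin{equation}\label{eq:sparse}
\big|\{h\in H\mid Fh\nu\cap\sM\neq\emptyset\}\big|\leq\eps|H|.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be a basis of the algebra $G\cup\{0\}$, and take an integer $L>d|F|/\eps$. Let $H$ consist of the inverses of the $L^d$ elements $\sum_in_ia_i$ with $1\leq n_i\leq L$. For fixed $f\in F$, the vector $(fh)^{-1}e$ is an invertible linear function of $(n_1,\dots,n_d)$. So a non-zero form of degree $d$ vanishes at $(fh)^{-1}e$ for at most $dL^{d-1}$ elements $h\in H$.

Suppose $\nu$ violates \eqref{eq:sparse}. Then there are $f\in F$ and $H'\subseteq H$ with $|H'|>dL^{d-1}$ and $fH'\nu\subseteq\sM$. It suffices to show that each pair $(f,H')$ arises from finitely many $\nu$. For $h\in H'$, fix an integer matrix $T_h$ which is a non-zero multiple of $(fh)^{-1}$. Let $Q$ be a primitive integral form in the class $\nu$. Since $[Q\circ T_h]\in\sM$, we have $Q\circ T_h=Q(T_he)\,Q'$ with $Q'$ integral. Composing with the adjugate of $T_h$ shows that $Q(T_he)$ divides every coefficient of $\det(T_h)^dQ$, and hence divides $\det(T_h)^d$. So the values $Q(T_he)$, $h\in H'$, range over a finite set. By the first paragraph, they determine $Q$.
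\end{proof}

\begin{theorem}\label{thm:disjoint}
Enumerate $\sM$ without repetition as $\nu_1,\nu_2,\dots$. There are pairwise disjoint sets $U_1,U_2,\ldots\subseteq X$ such that $U_j$ is large for $\nu_j$.
\end{theorem}

\begin{proof}
Enumerate $X$, and exhaust $\Gamma$ by finite symmetric sets $\{1\}\subseteq\Delta_1\subseteq\Delta_2\subseteq\cdots$. By Corollary \ref{cor:rigid}, choose a $(\Delta_k,\nu_k)$-rigid set $W_k$ which omits the first $k$ points of $X$, is large for $\nu_k$, and is small for every $\delta\nu_j\neq\nu_k$ with $j<k$ and $\delta\in\Delta_j$.

We resolve conflicts in favor of the larger index, by choosing sets $U_j$ with
\begin{equation}\label{eq:kernel}
U_j=W_j\setminus\bigcup_{\delta\in\Delta_j}\delta^{-1}V_{j,\delta},\qquad\text{where}\quad V_{j,\delta}=\bigcup_{k>j,\ \nu_k\neq\delta\nu_j}U_k.
\end{equation}
Such sets exist. For each $n$, put $U_k=\emptyset$ for $k>n$ and solve \eqref{eq:kernel} for $j\leq n$ by downward induction. Then let $n\to\infty$ along a subsequence on which all the indicator functions converge pointwise. Each point lies in finitely many $W_k$, so \eqref{eq:kernel} passes to the limit.

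From \eqref{eq:kernel} when $j\neq k$, and from rigidity when $j=k$, we obtain
\begin{equation}\label{eq:equiv}
x\in U_j,\quad\gamma x\in U_k,\quad\gamma\in\Delta_{\min(j,k)}\quad\Longrightarrow\quad\gamma\nu_j=\nu_k.
\end{equation}
Taking $\gamma=1$ shows that the $U_j$ are disjoint. To show that $U_j$ is large for $\nu_j$, it suffices to show that $V=V_{j,\delta}$ is small for each $G\in\sG$ with $\nu(G)=\delta\nu_j$.

Let $F\subseteq G$ be finite, let $0<\eps<1$, and take $H$ from Lemma \ref{lem:sparse}. Choose $J$ so large that $FH(FH)^{-1}\subseteq\Delta_J$ and that $g^{-1}\nu_k$ satisfies \eqref{eq:sparse} for all $g\in FH$ and $k\geq J$. Put $U=\bigcup_{k\geq J}U_k$. We claim that for every $x\in X$,
\begin{equation}\label{eq:tail}
\big|\{h\in H\mid hx\in F^{-1}U\}\big|\leq\eps|H|.
\end{equation}
If the set on the left is non-empty, pick $g_0\in FH$ and $k\geq J$ with $g_0x\in U_k$, and put $\nu=g_0^{-1}\nu_k$. By \eqref{eq:equiv}, every $g\in FH$ with $gx\in U$ has $g\nu\in\sM$. So \eqref{eq:tail} follows from \eqref{eq:sparse}.

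The set $V\setminus U$ is covered by finitely many $W_k$ which are small for $G$. If $F^{-1}V$ were thick, then $F^{-1}U$ would be thick by Lemma \ref{lem:ideal}, contradicting \eqref{eq:tail}. So $V$ is not piecewise syndetic. If $G$ is abelian, the case $F=\{1\}$ gives $d^*_G(V)\leq\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $A$ be the intersection of $\Zdz$ with the union of those $U_j$ for which $\nu_j\in[\sA]$. It is large for each member of $\sA$. If $\two\in\sU_e$ and $\two,\two_\op\notin\sA$, then $[N_\two]=\nu_k\notin[\sA]$ by Lemma \ref{lem:norm}. So $A$ is disjoint from $U_k$ and is small for $\two$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We construct a map $X\to\sN$ which is equivariant, outside small sets, for all the groups in $\sG$ at once. It is built on a nested system of finite pieces. This device is the ``toast'' of Borel combinatorics (see \cite{GJKS}), and related constructions with thickly syndetic sets appear in \cite{GTWZ}.

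We use Haxell's theorem \cite{Hax}: in a finite graph of maximum degree at most $k\geq 1$, given disjoint vertex sets of size at least $2k$, one can choose a vertex from each so that no two chosen vertices are adjacent. By compactness, the same holds for countably many finite sets in an infinite graph. The earlier bound of Alon \cite{Alon} would serve equally well.

Suppose $G\in\sG$ is abelian, and identify $X$ with the multiplicative group of the field $D=G\cup\{0\}$. By Lemma \ref{lem:norm}, any $\gamma\in\Gamma$ fixing $\nu(G)$ normalizes $G$. It therefore has the form
\begin{equation}\label{eq:stab}
\gamma x=g\,\sigma(x),\qquad g\in G,\quad\sigma\in\Aut(D).
\end{equation}
The group $\Aut(D)$ is finite.

For $Y\subseteq X$ and symmetric $B\subseteq\Gamma$, the \emph{$B$-components} of $Y$ are the components of the graph on $Y$ in which $y$ is joined to $by$ for $b\in B$.

\begin{lemma}\label{lem:marker}
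Let $W\subseteq X$ be large for $G\in\sG$. Let $F\subseteq G$ and $B\subseteq\Gamma$ be finite sets containing $1$, with $B$ symmetric, and let $0<\eps<1$. There is $Y\subseteq W$, with $B$-components of bounded size, such that $Y_F=\{x\mid Fx\subseteq Y\}$ is syndetic and, if $G$ is abelian, $d^*_G(X\setminus Y_F)\leq\eps$.
\end{lemma}

\begin{proof}
Suppose $G$ is not abelian. Join distinct $x,x'\in X$ if $x'\in F^{-1}BFx$. This graph has maximum degree at most $k=|F|^2|B|$. Take $H\subseteq G$ with $|H|=2k$. The set $W'=\{x\mid FHx\subseteq W\}$ is large, hence syndetic. Let $C\subseteq W'$ be maximal such that the sets $Hx$, $x\in C$, are pairwise disjoint. Then $W'\subseteq H^{-1}HC$, so $C$ is syndetic. Haxell's theorem gives an independent set $C'\subseteq HC$ meeting each of these sets $Hx$, and $C'$ is syndetic too. Put $Y=FC'$. Then $C'\subseteq Y_F$, and by independence each $B$-component of $Y$ lies in a single set $Fx$.

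Now suppose $G$ is abelian. By Corollary \ref{cor:rigid}, we may shrink $W$ so that it is $(B,\nu(G))$-rigid. Let $E\subseteq G$ be a finite, symmetric, $\Aut(D)$-invariant set containing the element $g$ of \eqref{eq:stab} for each $\gamma\in B$ which fixes $\nu(G)$. Take a surjective homomorphism $\pi\colon\langle E\rangle\to\Z^r$ with finite kernel. Using coset representatives, extend $\pi$ to $X$ so that $\pi(gx)=\pi(g)+\pi(x)$ for $g\in\langle E\rangle$. Let $M\in\N$ bound the absolute values of the coordinates of $\pi(E)$. For $L>M$, let $Y^0$ be the set of $x$ such that no coordinate of $\pi(x)$ is congruent modulo $L$ to one of $1,\dots,M$. The $E$-components of $Y^0$ have bounded size, and $d^*_G(X\setminus Y^0)\leq rM/L$. Put
\[Y=W\cap\bigcap_{\sigma\in\Aut(D)}\sigma(Y^0).\]
Automorphisms preserve density, so $d^*_G(X\setminus Y_F)\leq|F|\,|\Aut(D)|\,rM/L$. This is at most $\eps$ for large $L$, and then $Y_F$ is syndetic.

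Let $x_0,x_1,\dots$ be a $B$-path in $Y$. By rigidity, $x_{i+1}=g_i\sigma_i(x_i)$ with $g_i\in E$ and $\sigma_i\in\Aut(D)$. With $\tau_i=\sigma_{i-1}\cdots\sigma_0$, the points $\tau_i^{-1}(x_i)$ form an $E$-path in $Y^0$. So the $B$-component of $x_0$ in $Y$ is covered by the $\Aut(D)$-images of its $E$-component in $Y^0$.
\end{proof}

\begin{theorem}\label{thm:map}
There is a map $c\colon X\to\sN$ such that, for all $G\in\sG$ and $g\in G$, the set $S_g=\{x\in X\mid c(gx)\neq gc(x)\}$ is small for $G$.
\end{theorem}

\begin{proof}
Enumerate $X$. Enumerate also, as $(G_n,F_n,\eps_n)$, all triples $(G,F,\eps)$ with $G\in\sG$, $F\subseteq G$ finite, $1\in F$, and $\eps\in(0,1)$ rational. An \emph{arrow} is a pair $(\gamma,x)\in\Gamma\times X$, regarded as an edge from $x$ to $\gamma x$ with label $\gamma$. We construct sets of arrows $\cE_0\subseteq\cE_1\subseteq\cdots$ and maps $c_n\colon X\to\sN$ such that
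\begin{enumerate}
\item $\cE_n$ uses finitely many labels, and its components have bounded size;
\item $c_n(\gamma x)=\gamma c_n(x)$ for all $(\gamma,x)\in\cE_n$;
\item $c_n$ and $c_{n-1}$ agree on the first $n$ points of $X$.
\end{enumerate}
Start with $\cE_0=\emptyset$ and any $c_0$.

Suppose $\cE_{n-1}$ and $c_{n-1}$ are given. By (I), there is a finite symmetric $B\subseteq\Gamma$, containing $F_n$ and all labels of $\cE_{n-1}$, such that the $\cE_{n-1}$-component of each $x$ lies in $Bx$. Let $\nu=\nu(G_n)$. By Corollary \ref{cor:rigid}, there is a $(B^3,\nu)$-rigid set $W$, large for $G_n$, such that $BW$ omits the first $n$ points of $X$. Take $Y\subseteq W$ from Lemma \ref{lem:marker} for $G_n$, $F_n$, $B$ and $\eps_n$, and put
\[\cE_n=\cE_{n-1}\cup(F_n\times Y_{F_n}).\]
The new arrows have both ends in $Y$. Along a path in $\cE_n$, consecutive visits to $Y$ differ by an element of $B$. So each $\cE_n$-component is either an $\cE_{n-1}$-component or lies in $BY'$ for a $B$-component $Y'$ of $Y$. This gives (I).

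Let $\widetilde Y\subseteq BY$ be the union of the $\cE_{n-1}$-components which meet $Y$. Off $\widetilde Y$, put $c_n=c_{n-1}$; this gives (III). For $x=by\in\widetilde Y$, with $b\in B$ and $y\in Y$, put $c_n(x)=b\nu$. If $\gamma\in B$ and $\gamma by=b'y'$ with $b'\in B$ and $y'\in Y$, then rigidity gives $\gamma b\nu=b'\nu$. With $\gamma=1$, this shows that $c_n$ is well defined. For general $\gamma$, it gives (II) for all arrows with both ends in $\widetilde Y$. The other arrows belong to $\cE_{n-1}$ and have both ends outside $\widetilde Y$, so they satisfy (II) as well.

By (III), the maps $c_n$ stabilize pointwise to a map $c$, and $c$ respects all the arrows. So for each triple $(G,F,\eps)$, the set of $x$ such that $c(fx)=fc(x)$ for all $f\in F$ is syndetic. For abelian $G$, its complement has density at most $\eps$, which gives $d^*_G(S_g)=0$. In general, let $E\subseteq G$ be finite and take $F=E\cup gE\cup\{1\}$. Every $x$ in the syndetic set above has $Ex\cap S_g=\emptyset$. Hence $E^{-1}S_g$ is not thick.
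\end{proof}

\begin{corollary}\label{cor:pull}
Let $G\in\sG$ and $\sS\subseteq\sN$. If $\sS$ is not piecewise syndetic for $G$, then neither is $c^{-1}(\sS)$. If $G$ is abelian, then $d^*_G(c^{-1}(\sS))\leq d^*_G(\sS)$.
\end{corollary}

\begin{proof}
Suppose $T=F^{-1}c^{-1}(\sS)$ is thick, and let $H\subseteq G$ be finite. By Lemma \ref{lem:ideal}, some $x\notin\bigcup_{g\in FH}S_g$ has $Hx\subseteq T$. Then $Hc(x)\subseteq F^{-1}\sS$. So $F^{-1}\sS$ is thick. If $G$ is abelian and $\mu$ is an invariant mean on $X$, then $\mu(S_g)=0$ for all $g\in G$, so $\mu\circ c^{-1}$ is an invariant mean on $\sN$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We prove both versions together. If (II) holds, put $A=\Zdz\cap c^{-1}([\sA])$. Corollary \ref{cor:pull}, applied to $[\sA]$ and to its complement, gives (I).

Conversely, let $A$ be as in (I). For each multiplication $\two$, one of $A$ and $\Zdz\setminus A$ is not piecewise syndetic. If $[N_\two]\in[\sA]$, then $A$ is thick for $\two$ by Corollary \ref{cor:op}, so that set is $\Zdz\setminus A$. If $[N_\two]\notin[\sA]$, then $\two\in\sA'$, so that set is $A$.

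Now let $\nu\in\sN$ and let $H\subseteq\Gamma$ be finite. Apply Lemma \ref{lem:pattern} to a group of class $\nu$, with $A_h=A$ if $h\nu\in[\sA]$ and $A_h=\Zdz\setminus A$ otherwise. We obtain $x\in X$ such that $Hx\subseteq\Zdz$ and
\[hx\in A\iff h\nu\in[\sA]\qquad\text{for all }h\in H.\]
Hence, for any $G\in\sG$ and finite $F\subseteq G$, thickness of $F^{-1}[\sA]$ implies thickness of $F^{-1}A$. For abelian $G$ we also get $d^*_G([\sA])\leq d^*_G(A)$. The same holds for $\sN\setminus[\sA]$ and $\Zdz\setminus A$. This proves (II).
\end{proof}

\section{Proof of Corollary D}\label{sec:D}

For part (I), let $A$ be large for $\one\in\sA$ and small for each member of $\sA'$, and suppose no member of $\sA$ is isomorphic to $\two$. Aligned multiplications are isomorphic, so $A$ is small for every conjugate of $G_\two$. Lemma \ref{lem:pattern}, with $G=G_\two$ and $H\subseteq G_\one$, shows that $\Zdz\setminus A$ is thick for $\one$. This is a contradiction. The last assertion follows because there are infinitely many non-isomorphic number fields of degree $d$.

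The dimension of a division algebra over its center is a square, so all multiplications are commutative when $d$ is squarefree. Part (II) therefore follows from the next theorem, which holds for every $d$: take for $\sA$ the multiplications for which $A\cap\Zdz$ is large.

\begin{theorem}\label{thm:decisive}
Enumerate the abelian groups in $\sG$ as $G_1,G_2,\dots$, and let $t_1,\dots,t_r\in\{0,1\}$. There is $A\subseteq X$ which, for every $k$, is either large or small for $G_k$, and which for $k\leq r$ is large exactly when $t_k=1$.
\end{theorem}

\begin{proof}
The classes $\nu_k=\nu(G_k)$ are distinct by Lemma \ref{lem:norm}, and they are permuted by $\Gamma$. By \eqref{eq:stab}, their stabilizers are abelian-by-finite, hence amenable. Choose a stabilizer-invariant mean on $X$ for one class in each orbit, and translate it. This gives means $\mu_\nu$, $\nu\in\{\nu_1,\nu_2,\dots\}$, with $\mu_{\gamma\nu}(u)=\mu_\nu(u\circ\gamma)$ for all bounded $u$. For finite, non-empty $F\subseteq\Gamma$, put
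\[\|u\|_F=\sup_{x\in X}\frac1{|F|}\sum_{f\in F}|u(fx)|.\]
Then, for each of these classes $\nu$,
\begin{equation}\label{eq:avg}
\frac1{|F|}\sum_{f\in F}|\mu_{f\nu}(u)|\leq\|u\|_F.
\end{equation}

We construct functions $\phi_n\colon X\to[0,1]$, $n\geq r$, and numbers $t_n\in[0,1]$, $n>r$, such that $\{\phi_n\neq t_k\}$ is small for $G_k$ whenever $k\leq n$. Corollary \ref{cor:rigid} provides an indicator function $\phi_r$ with this property.

Given $\phi_{n-1}$, choose for each $k<n$ a finite $F_{k,n}\subseteq G_k$ with $\|\phi_{n-1}-t_k\|_{F_{k,n}}\leq2^{-n}$. Let $B\subseteq\Gamma$ be finite and symmetric, containing $1$ and all the sets $F_{k,m}$ chosen so far, and let $L=2^n$. Take a $(B^{2L+2},\nu_n)$-rigid set $W$ which is large for $\nu_n$ and small for every $\gamma\nu_k\neq\nu_n$ with $k<n$ and $\gamma\in B^L$. By rigidity, the formula $\kappa(\gamma w)=\gamma\nu_n$, for $\gamma\in B^{L+1}$ and $w\in W$, defines a map $\kappa$ on $B^{L+1}W$. Put $\theta(x)=1-\ell/L$ if $\ell\leq L$ is least with $x\in B^\ell W$, and $\theta=0$ off $B^LW$. Define
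\[\phi_n(x)=\big(1-\theta(x)\big)\phi_{n-1}(x)+\theta(x)\,\mu_{\kappa(x)}(\phi_{n-1}),\qquad t_n=\mu_{\nu_n}(\phi_{n-1}),\]
omitting the second term of $\phi_n$ where $\theta=0$.

We have $\phi_n=t_n$ on $W$. For $k<n$, the set $\{x\in B^LW\mid\kappa(x)\neq\nu_k\}$ is small for $G_k$, and $\mu_{\nu_k}(\phi_{n-1})=t_k$. So $\phi_n$ has the required property. Next, for non-empty $F\subseteq B$,
\begin{equation}\label{eq:step}
\|\phi_n-t_k\|_F\leq\|\phi_{n-1}-t_k\|_F+2^{-n}.
\end{equation}
Indeed, if $x\notin B^LW$, then $\phi_n=\phi_{n-1}$ on $Fx$. If $x\in B^LW$, then $\kappa(fx)=f\kappa(x)$ and $|\theta(fx)-\theta(x)|\leq1/L$ for $f\in F$, and \eqref{eq:step} follows from \eqref{eq:avg} and convexity.

Let $\phi$ be a pointwise limit of a subsequence of $(\phi_n)$. By \eqref{eq:step}, $\|\phi-t_k\|_{F_{k,m}}\leq3\cdot2^{-m}$ for all $m>\max(k,r)$. So for every $\eta>0$, the set $\{|\phi-t_k|\geq\eta\}$ has zero density for $G_k$. Choose $t\in(0,1)$ different from all the $t_k$, and put $A=\{\phi>t\}$. This set is large for $G_k$ if $t_k>t$ and small for $G_k$ if $t_k<t$.
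\end{proof}

Theorems A, B and C hold in every dimension. The proof of Theorem \ref{thm:decisive}, however, uses amenability. When $d$ is not squarefree, we do not know whether the criterion of Theorem C is met by some family $\sA$ with both $\sA$ and $\sA'$ non-empty.

\end{document}
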